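\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Tits alternative for\\ even Artin groups of FC-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antol\'in and Foniqi showed that every subgroup of a finitely generated even Artin group of FC-type is large or virtually abelian, with explicit bounds in both cases.
We give a short proof of their theorem, with the same bounds, using only the standard retractions and elementary Bass--Serre theory.
The right-angled case and the closure of parabolic subgroups under taking roots are proved along the way.
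\end{abstract}

\section{Introduction}

We start by fixing the class of groups.
An {\it Artin--Tits system} $\Gamma=((V,E),m)$ consists of a simplicial graph $(V,E)$ and a labeling $m\colon E\to\{2,3,\dots\}$.
In this paper $V$ is always finite and all labels are even, so the associated Artin--Tits group is
\[
G_\Gamma=\langle\, V \mid (uv)^{m(e)/2}=(vu)^{m(e)/2}\ \text{ for } e=\{u,v\}\in E\,\rangle .
\]
If no triangle of $\Gamma$ has more than one label greater than $2$, then $\Gamma$ is an {\it EAFC system} and $G_\Gamma$ is an {\it EAFC group} (even Artin of FC-type).
Taking all labels equal to $2$ gives the right-angled Artin groups (RAAGs).

Write $\F_2$ for the free group of rank two and $K=\langle x,y\mid x^2=y^2\rangle$ for the Klein bottle group, which is the non-abelian semidirect product $\Z\rtimes\Z$.
A group is {\it large} when one of its finite index subgroups maps onto $\F_2$.
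Our purpose is to give a short proof of the following result.

\begin{theorem}[Antol\'in--Foniqi {\cite[Theorem 1.1]{AF}}]\label{thm:main}
Let $\Gamma$ be a finite EAFC system and $G=G_\Gamma$.
Then $G$ has a normal subgroup $G_0$ with $[G:G_0]\leq\prod_{e\in E}\frac{m(e)}{2}$ such that each subgroup $H\leqslant G$ satisfies one of the following:
\begin{enumerate}
\item[{\rm (a)}] $H\cap G_0$ is free abelian, and $H$ embeds in $\Z^s\times K^t$ for some $s,t\geq 0$ with $s+2t\leq|V|$;
\item[{\rm (b)}] $H\cap G_0$ maps onto $\F_2$.
\end{enumerate}
Consequently $H$ is virtually abelian or large.
\end{theorem}

For a RAAG the index bound equals $1$, which gives the {\it strongest Tits alternative} of Antol\'in and Minasyan.

\begin{cor}[{\cite[Corollary 1.6]{AM}}]\label{cor:raag}
A non-abelian subgroup of a finitely generated RAAG maps onto $\F_2$.
\end{cor}

We do not assume this corollary.
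Bregman \cite{Bregman} gave another proof of it, using special cube complexes.
Button \cite{Button} showed that tubular free-by-cyclic groups virtually satisfy the same alternative.
The classical Tits alternative, which asks only for free subgroups, holds in all Artin groups of FC-type by work of Martin and Przytycki \cite{MP}.

The only previous proof of Theorem \ref{thm:main} known to us is the one in \cite{AF}.
It rests on the theory of {\it parabolic subgroups}, the conjugates of the subgroups $G_S=\langle S\rangle$ with $S\subseteq V$.
It uses the intersection theorem for these subgroups and the description of kernels of retractions from \cite{AF22}, together with Godelle's theorem on normalizers \cite{Godelle}.
The maps onto $\F_2$ are then found by a case analysis on the shape of a possibly infinite graph of groups.

None of this is needed here.
Let $\rho_S\colon G\to G_S$ be the retraction that kills the generators outside $S$.
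Say that a subgroup $L$ of a group $M$ is {\it closed under taking roots} in $M$ if $g\in L$ whenever $g\in M$ and $g^k\in L$ for some $k\geq1$.
We deduce Theorem \ref{thm:main} from the next statement, whose two parts are proved in a single induction.
Part (2) is equivalent to \cite[Theorem 1.3]{AF} for finite $\Gamma$.

\begin{theorem}\label{thm:proj}
Let $\Gamma$ be a finite EAFC system and $G=G_\Gamma$.
\begin{enumerate}
\item[{\rm (1)}] If $H\leqslant G$ and $\rho_e(H)$ is abelian for every $e\in E$, then $H$ is free abelian of finite rank or maps onto $\F_2$.
\item[{\rm (2)}] Every parabolic subgroup is closed under taking roots in $G$.
\end{enumerate}
\end{theorem}

The main observation is that, in the inductive step, $H$ acts on a tree and has one homomorphism to $\Z^d$ that is injective on all vertex stabilizers at once.
With such a homomorphism it is enough to split $H$ over a single edge, one whose stabilizer has least rank, and the shape of the quotient graph plays no role.
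Remark \ref{rem:comparison} says which parts of the argument come from earlier work.

Section \ref{sec:prelim} contains the notation and two elementary lemmas.
In Section \ref{sec:criterion} we prove the criterion for groups acting on trees, and in Section \ref{sec:roots} we use it to prove Theorem \ref{thm:proj}.
Section \ref{sec:vab} treats virtually abelian subgroups and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries and notation}\label{sec:prelim}

From now on $\Gamma$ is a finite EAFC system and $G=G_\Gamma$.
We allow $V=\emptyset$, in which case $G$ is trivial.

Let $S\subseteq V$.
As the labels are even, killing the generators outside $S$ defines a homomorphism from $G$ to the EAFC group of the subsystem induced by $S$.
It is a left inverse of the natural map in the other direction.
So $G_S$ is that EAFC group, and $\rho_S$ is well defined.
Regarding the retractions as endomorphisms of $G$, we have
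\[
\rho_S\rho_{S'}=\rho_{S\cap S'}=\rho_{S'}\rho_S \qquad (S,S'\subseteq V).
\]
For $v\in V$, let $\sigma_v\colon G\to\Z$ be the homomorphism given by the exponent sum of $v$.

About free groups we use only that their subgroups are free and that their roots are unique: $g^k=h^k$ with $k\geq1$ implies $g=h$.

\subsection{Groups acting on trees}

All actions on trees are without inversions.
If $H$ acts on a tree, $H_p$ and $H_f$ denote the stabilizers of a vertex $p$ and of an edge $f$.
An element is {\it elliptic} if it fixes a vertex, and {\it hyperbolic} otherwise.
A hyperbolic element preserves a unique line, its {\it axis}, and acts on it by a non-trivial translation.
In particular, commuting hyperbolic elements have the same axis.
We use the following standard facts.
\begin{enumerate}
\item[(T1)] If all vertex stabilizers are trivial, then $H$ is free \cite[I.3.3]{Serre}.
\item[(T2)] If $H$ is finitely generated and all its elements are elliptic, then $H$ fixes a vertex \cite[I.6.5]{Serre}.
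\item[(T3)] If $H$ has hyperbolic elements, the union of their axes is an $H$-invariant subtree \cite[Proposition 3.1]{CM}.
\item[(T4)] Suppose there is exactly one orbit of edges, and let $f$ be an edge with endpoints $p,q$.
If $q\notin Hp$, then $H=H_p*_{H_f}H_q$, and $p,q$ have valencies $[H_p:H_f]$ and $[H_q:H_f]$.
If $q=yp$ with $y\in H$, then $H$ is an HNN extension of $H_p$ with stable letter $y$ and associated subgroups $H_f$ and $H_{y^{-1}f}$ \cite[I.5.4]{Serre}.
\end{enumerate}

\subsection{Splittings and dihedral groups}

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[{\rm (1)}] If $\Gamma$ is complete, then $V$ has a partition into sets $S_1,\dots,S_l$, each a singleton or an edge, with $G=G_{S_1}\times\dots\times G_{S_l}$.
Hence $H\leqslant\rho_{S_1}(H)\times\dots\times\rho_{S_l}(H)$ for every $H\leqslant G$.
\item[{\rm (2)}] If $\Gamma$ is not complete, there are proper subsets $A,B$ of $V$ such that $G=G_A*_{G_C}G_B$, where $C=A\cap B$.
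The homomorphism $(\rho_A,\rho_B)\colon G\to G_A\times G_B$ is injective on every vertex stabilizer of the Bass--Serre tree of this splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two edges with a common vertex lie in a triangle, so the edges with label greater than $2$ are pairwise disjoint.
Take these edges and the remaining singletons as the sets $S_i$.
Vertices in different sets are joined by edges labeled $2$, so the presentation of $G$ is that of the direct product.

(2) Choose distinct non-adjacent vertices $u,v$ and put $A=V-\{u\}$, $B=V-\{v\}$.
Each edge lies in $A$ or in $B$, so the presentation of $G$ is that of the amalgam.
The kernel of $(\rho_A,\rho_B)$ is normal and meets $G_A$ and $G_B$ trivially, so it meets their conjugates trivially.
\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $n\geq1$ and $D=\langle a,b\mid (ab)^n=(ba)^n\rangle$.
\begin{enumerate}
\item[{\rm (1)}] Every non-abelian subgroup of $\sigma_b^{-1}(n\Z)$ maps onto $\F_2$.
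\item[{\rm (2)}] Every virtually abelian subgroup of $D$ is isomorphic to $\{1\}$, $\Z$, $\Z^2$ or $K$, and so embeds in $K$.
\item[{\rm (3)}] For $S\subseteq\{a,b\}$, the subgroup $\langle S\rangle$ is closed under taking roots in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Putting $x=ab$, we get $D=\langle a,x\mid a^{-1}x^na=x^n\rangle$, an HNN extension of $\langle x\rangle$.
Since $\sigma_b(x)=1$, the normal subgroup $F=\ker\sigma_b$ meets every conjugate of $\langle x\rangle$ trivially.
By (T1), $F$ is free.

(1) The element $x^n$ is central and $\sigma_b(x^n)=n$, so $\sigma_b^{-1}(n\Z)=F\times\langle x^n\rangle$.
A non-abelian subgroup of this product projects onto a non-abelian subgroup of $F$, which maps onto $\F_2$.

(2) If $L\leqslant D$ is virtually abelian, then each of $L\cap F$ and $L/(L\cap F)\cong\sigma_b(L)$ is trivial or infinite cyclic.
The only extensions of $\Z$ by $\Z$ are $\Z^2$ and $K$, and $K$ contains $\Z^2$.

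(3) The case $S=\{a,b\}$ is trivial, so by symmetry we may assume $b\notin S$.
Let $g^k\in\langle S\rangle$ with $k\geq1$.
Then $\sigma_b(g)=0$, so both $g$ and $\rho_S(g)$ lie in $F$.
As $g^k=\rho_S(g)^k$, uniqueness of roots gives $g=\rho_S(g)\in\langle S\rangle$.
\end{proof}

\section{Groups mapping onto non-abelian free groups}\label{sec:criterion}

In the following criterion $H$ need not be finitely generated, and $H\backslash T$ may be infinite.

\begin{theorem}\label{thm:criterion}
Let a group $H$ act on a tree $T$, and suppose that
\begin{enumerate}
\item[{\rm (i)}] some homomorphism $\rho\colon H\to\Z^d$ is injective on every vertex stabilizer;
\item[{\rm (ii)}] $H_f$ is closed under taking roots in $H_p$ whenever $p$ is an endpoint of an edge $f$.
\end{enumerate}
Then $H$ embeds in $\Z^{d+1}$ or maps onto $\F_2$.
\end{theorem}

\begin{proof}
If every element of $H$ is elliptic, then $\rho$ is injective and we are done.
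Otherwise, passing to the subtree in (T3), we may assume that every edge of $T$ lies on an axis.

By (i), all stabilizers are free abelian of finite rank.
Choose an edge $f$ whose stabilizer $L=H_f$ has the least rank $r$ among all edge stabilizers.
Let $Q$ be the quotient of $\Z^d/\rho(L)$ by its torsion subgroup, and let $\psi\colon H\to Q$ be the map induced by $\rho$.
Then $Q$ is free abelian, and $\psi$ kills every conjugate of $L$.

Let $\ol T$ be the tree obtained from $T$ by collapsing all edges outside the orbit $Hf$.
Its set of edges is $Hf$, and its vertices are the subtrees of $T$ that remain when the open edges of $Hf$ are deleted.

\medskip
\noindent{\bf Claim.}
{\it Let $X$ be a vertex of $\ol T$, with stabilizer $U$. Then one of the following holds:
\begin{enumerate}
\item[$(\alpha)$] some epimorphism $U\to\Z$ kills the stabilizers of all edges of $\ol T$ at $X$;
\item[$(\beta)$] all these edge stabilizers are equal to $U$.
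\end{enumerate}}

\noindent{\it Proof of the Claim.}
If $\psi(U)\neq0$, composing $\psi|_U$ with an epimorphism $\psi(U)\to\Z$ gives $(\alpha)$.

Suppose that $\psi(U)=0$.
Let $p$ be a vertex of the subtree $X$, and let $f'$ be any edge of $T$ at $p$.
Since $H_p\leqslant U$, every element of $\rho(H_p)$ has a non-zero multiple in $\rho(L)$.
By (i), $H_p$ has rank at most $r$.
Its subgroup $H_{f'}$ has rank at least $r$, hence finite index, and so $H_{f'}=H_p$ by (ii).

As $X$ is connected, all its vertices, and all edges of $T$ at those vertices, have the same stabilizer $N$.
Thus $N$ is the kernel of the action of $U$ on $X$, and $U/N$ is free by (T1).
If $U/N$ is non-trivial, it maps onto $\Z$ and $(\alpha)$ holds.
Otherwise $(\beta)$ holds.
This proves the Claim.

\medskip
Now apply (T4) to the edge $f$ of $\ol T$.

{\bf Case 1: $H=U*_LW$.}
The edge $f$ lies on the axis of some $h\in H$.
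This axis contains all the edges $h^jf$, $j\in\Z$, so its image in $\ol T$ is a line through $f$.
Hence neither endpoint of $f$ has valency one in $\ol T$, that is, $U\neq L\neq W$.
Therefore $(\alpha)$ holds at both endpoints, and the two epimorphisms combine to map $H$ onto $\Z*\Z=\F_2$.

{\bf Case 2: $H$ is an HNN extension of $U$ with stable letter $y$.}
Both associated subgroups are stabilizers of edges at the vertex with stabilizer $U$.
If $(\alpha)$ holds there, then $H$ maps onto $\Z*\langle y\rangle=\F_2$.
If $(\beta)$ holds, then $H=L\rtimes\langle y\rangle$.
Since $\rho$ is injective on $L$, the group $H$ then embeds in $\Z^d\times H/L\cong\Z^{d+1}$.
\end{proof}

\section{Abelian projections and roots}\label{sec:roots}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We use induction on $|V|$, assuming both statements for all systems with fewer vertices.

(1) If $\Gamma$ is complete, then $H\leqslant\prod_i\rho_{S_i}(H)$ by Lemma \ref{lem:split}(1).
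Each factor is a subgroup of $\Z$ or an abelian subgroup of some $G_e$, so it is free abelian of finite rank by Lemma \ref{lem:dihedral}(2).
The same then holds for $H$.

Otherwise, write $G=G_A*_{G_C}G_B$ as in Lemma \ref{lem:split}(2), and let $T$ be the Bass--Serre tree.
Since $\rho_e\rho_A=\rho_e$ for every edge $e\subseteq A$, the subgroup $\rho_A(H)$ of $G_A$ satisfies the hypothesis of (1).
So does $\rho_B(H)\leqslant G_B$.
If either of them maps onto $\F_2$, then so does $H$.
If not, both are free abelian of finite rank by induction, and we have a homomorphism
\[
\rho=(\rho_A,\rho_B)\colon H\longrightarrow\rho_A(H)\times\rho_B(H)\cong\Z^d .
\]
It is injective on the vertex stabilizers of $T$ in $H$, by Lemma \ref{lem:split}(2).
Also, by (2) for $G_A$ and $G_B$, the subgroup $G_C$ is closed under taking roots in both of them.
Conjugating and intersecting with $H$ gives condition (ii) of Theorem \ref{thm:criterion}.
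That theorem now yields (1).

(2) It is enough to consider a subgroup $G_S$ with $S\subseteq V$.
Suppose $g^k\in G_S$ with $k\geq1$, and put $h=\rho_S(g)$, so that $g^k=h^k$.
For each $e\in E$ we have $\rho_e(g)^k\in G_{S\cap e}$, and hence $\rho_e(g)\in G_{S\cap e}$ by Lemma \ref{lem:dihedral}(3).
It follows that
\[
\rho_e(g)=\rho_S\rho_e(g)=\rho_e\rho_S(g)=\rho_e(h).
\]
So every $\rho_e(\langle g,h\rangle)$ is cyclic, and (1), which we have just proved for $\Gamma$, applies to $\langle g,h\rangle$.
By uniqueness of roots, a homomorphism $\langle g,h\rangle\to\F_2$ sends $g$ and $h$ to the same element, so it is not surjective.
Hence $\langle g,h\rangle$ is free abelian, and $g^k=h^k$ gives $g=h\in G_S$.
\end{proof}

\section{Virtually abelian subgroups}\label{sec:vab}

It remains to obtain the embedding in Theorem \ref{thm:main}(a).

\begin{prop}\label{prop:vab}
Every finitely generated virtually abelian subgroup $H$ of $G$ embeds in $\Z^s\times K^t$ for some $s,t\geq0$ with $s+2t\leq|V|$.
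\end{prop}

\begin{proof}
We use induction on $|V|$.
If $\Gamma$ is complete, then $H\leqslant\prod_i\rho_{S_i}(H)$ by Lemma \ref{lem:split}(1).
The factor $\rho_{S_i}(H)$ embeds in $\Z$ if $|S_i|=1$, and in $K$ if $|S_i|=2$ by Lemma \ref{lem:dihedral}(2).
This gives the required embedding.

Otherwise, let $T$ be the Bass--Serre tree of the splitting $G=G_A*_{G_C}G_B$ of Lemma \ref{lem:split}(2).
If $H$ fixes a vertex, it is conjugate into $G_A$ or $G_B$, and we finish by induction.
If not, $H$ contains a hyperbolic element $h$ by (T2).
Replacing $h$ by a power, we may assume that it lies in an abelian normal subgroup of $H$.
Then $h$ commutes with all its $H$-conjugates, so they have a common axis $\ell$, and $H$ preserves $\ell$.
After conjugating $H$ in $G$, we may assume that $\ell$ contains an edge whose stabilizer in $G$ is $G_C$.

If some $g\in H$ acted on $\ell$ as a reflection, we would have $g^2\in G_C$ and $g\notin G_C$, contrary to Theorem \ref{thm:proj}(2).
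So $H$ acts on $\ell$ by translations, which gives a homomorphism $\lambda\colon H\to\Z$ with $\ker\lambda\leqslant G_C$.
As $\rho_C$ is the identity on $G_C$, the map
\[
(\lambda,\rho_C)\colon H\longrightarrow\Z\times\rho_C(H)
\]
is injective.
The subgroup $\rho_C(H)$ of $G_C$ is finitely generated and virtually abelian.
By induction it embeds in some $\Z^s\times K^t$ with $s+2t\leq|C|<|V|$, and so $H$ embeds in $\Z^{s+1}\times K^t$ with $(s+1)+2t\leq |V|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an endpoint $v_e$ of each edge $e$, put $n_e=m(e)/2$, and let $G_0$ be the kernel of the homomorphism
\[
G\longrightarrow\prod_{e\in E}\Z/n_e\Z,\qquad g\longmapsto\big(\sigma_{v_e}(g)\bmod n_e\big)_{e\in E}.
\]
This is a normal subgroup of index at most $\prod_{e\in E}n_e$.

Let $H\leqslant G$ and $H_0=H\cap G_0$.
Since $\sigma_{v_e}\rho_e=\sigma_{v_e}$, the group $\rho_e(H_0)$ lies in $G_e\cap\sigma_{v_e}^{-1}(n_e\Z)$.
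If some $\rho_e(H_0)$ is non-abelian, it maps onto $\F_2$ by Lemma \ref{lem:dihedral}(1), and (b) holds.
Otherwise Theorem \ref{thm:proj}(1) applies to $H_0$, so either (b) holds or $H_0$ is free abelian of finite rank.
In the latter case $H$ is finitely generated and virtually abelian, because $[H:H_0]$ is finite, and Proposition \ref{prop:vab} gives (a).
\end{proof}

\begin{remark}\label{rem:comparison}
Several ingredients come from earlier work.
The subgroup $G_0$ is that of \cite[Lemma 2.8]{AF}, written in terms of exponent sums.
Lemmas \ref{lem:split} and \ref{lem:dihedral} are standard, and most of their content appears in \cite{AF}.
The plan of reducing to subgroups with abelian images under proper retractions, and then acting on a Bass--Serre tree, goes back to \cite{AM}.
The use of closure under roots, both to control edge groups and to exclude reflections, is due to \cite{AF}.
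Killing edge groups to obtain a map onto $\Z*\Z$ is a device used in \cite[Section 3]{Button} and \cite[Section 5]{AF}.
Hypotheses similar to (i) of Theorem \ref{thm:criterion} occur in the study of virtual retractions \cite{MM}.

The proof differs from that of \cite{AF} in three places.
First, the homomorphism $(\rho_A,\rho_B)$ and the choice of an edge of least rank replace \cite[Lemma 4.2 and Propositions 5.2 and 5.3]{AF}.
Second, closure under roots follows from the alternative itself, which replaces \cite[Section 3]{AF} and the results of \cite{AF22} on which it depends.
Third, in Proposition \ref{prop:vab} the map $(\lambda,\rho_C)$ replaces parabolic closures and their normalizers.
Subgroups fixing an end of the tree need no separate treatment there, since $H$ is already known to be virtually abelian.
\end{remark}

\end{document}
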